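\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,mathptmx}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\isomto}{\stackrel{\sim}{\longrightarrow}}
\newcommand{\Singaone}{\operatorname{Sing}^{\aone}\!}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\newtheorem{entry}[thm]{}
\numberwithin{equation}{section}

\title{{\bf Even quadrics as homogeneous spaces: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

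\begin{document}
\maketitle

\begin{abstract}
Asok proved that the quadric $\Q_{2n}$ with equation $\sum_{i=1}^n x_iy_i=z(1-z)$ is the quotient $\SO_{2n+1}/\SO_{2n}$ over every commutative ring, and that the resulting torsor is Zariski locally trivial. We deduce this theorem from linear algebra over torsion-free rings. The action comes from a congruence modulo $2$, and all the other assertions follow at once from two local sections, each a product of two reflections.
\end{abstract}

\section{Introduction}
Let $k$ be a commutative ring and let $n\geq 1$. Give ${\mathbb A}^{2n+1}_k$ the coordinates $(x,y,z)=(x_1,\ldots,x_n,y_1,\ldots,y_n,z)$, and let $\Q_{2n}$ be the hypersurface
\[
\sum_{i=1}^n x_iy_i=z(1-z),
\]
pointed by $w=(0,0,1)$. Let $\SO_{2n+1}$ be the special orthogonal group scheme of the form $q=\sum_i x_iy_i+z^2$.

When $2$ is a unit, the map $p\mapsto 2p-w$ identifies $\Q_{2n}$ with the sphere $q=1$, which is classically a homogeneous space for $\SO_{2n+1}$. In characteristic $2$ the sphere is singular and this map is constant. Asok showed that $\Q_{2n}$ is homogeneous all the same \cite[Theorem 1]{Asok}. Our purpose is to give a simpler proof of his result.

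\begin{thmintro}[Asok; see Theorem~\ref{thm:main}]
\label{thmintro:main}
For every commutative ring $k$ and every $n\geq 1$, the group scheme $\SO_{2n+1}$ acts on $\Q_{2n}$ with the following properties.
\begin{enumerate}[noitemsep,topsep=1pt]
\item The orbit map $\pi:\SO_{2n+1}\to\Q_{2n}$, $g\mapsto g\cdot w$, is smooth and surjective, and induces an $\SO_{2n+1}$-equivariant isomorphism
\[
\SO_{2n+1}/\SO_{2n}\isomto\Q_{2n}.
\]
\item As an $\SO_{2n}$-torsor, $\pi$ is locally trivial for the Zariski topology.
\end{enumerate}
\end{thmintro}

The idea is to keep using the map $p\mapsto 2p-w$. All the schemes in the theorem come from flat affine $\Z$-schemes, which are determined by their points in torsion-free rings. Over such a ring the map is injective, and its image is the set of vectors on the sphere that are congruent to $w$ modulo $2$. This set is stable under $\SO_{2n+1}$, which gives the action. The two formulas
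\[
s_0(p)=r_p\,r_w,\qquad s_1(p)=r_{p-w}\,r_a
\]
then define sections of $\pi$ where $z$ and $1-z$, respectively, are invertible. Here $r_u$ is the reflection along $u$, and $a$ is a fixed vector orthogonal to $w$.

The theorem is the geometric input for the following result of \cite{Asok}.

\begin{thmintro}[Asok; see Corollary~\ref{cor:naive}]
\label{thmintro:naive}
Over any field $k$, and for any $n\geq 1$, the quadric $\Q_{2n}$ is $\aone$-naive. Thus $\pi_0(\Singaone\Q_{2n}(X))\to[X,\Q_{2n}]_{\aone}$ is bijective whenever $X$ is smooth and affine over $k$.
\end{thmintro}

\begin{remintro}
For $2$ invertible, Theorem~\ref{thmintro:main} is in \cite[Lemma 3.1.7]{AHWII}. The proof of the general case in \cite[\S 2]{Asok} constructs the action from the similitudes of a form of rank $2n+2$. It checks transitivity on geometric fibers, with a separate argument in characteristic $2$, and passes to $\Z$ by generic flatness and the fiberwise flatness criterion. It then determines the stabilizer by showing that the quadric has no non-trivial \'etale double covers geometrically, and obtains local triviality from Witt cancellation over local rings. None of these steps is needed below. About orthogonal group schemes we use two background facts, both also used in \cite{Asok}: the relation between the Dickson invariant and the determinant, and the smoothness of $\SO_m$. We recall a proof of the latter.
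\end{remintro}

The sections $s_0$ and $s_1$ are integral forms of a classical construction. For real spheres it is in Steenrod's book \cite[\S 23]{Steenrod}. With $2$ invertible, Wendt \cite{Wendt} followed Steenrod to trivialize the torsor explicitly over the open subsets $1\pm Z\neq0$ of the sphere, where $Z$ is the last coordinate. Under $Z=2z-1$, our cover is his with a factor of $2$ removed. The reflection along a difference of two vectors is the standard tool for Witt's theorem, and it also appears in the fiberwise argument of \cite[\S 2.3]{Asok}. What we add is the description of the action by a congruence, together with the observation that the classical trivialization then works over $\Z$ and proves the whole theorem.

\section{The orthogonal group action on $\Q_{2n}$}
We work over $\Z$ unless another base is named; all rings are commutative. Section~\ref{ss:prelim} fixes notation, Section~\ref{ss:action} constructs the action, and Section~\ref{ss:proof} proves Theorem~\ref{thmintro:main}.

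\subsection{Split forms and their orthogonal groups}
\label{ss:prelim}
Let $B(u,v)=q(u+v)-q(u)-q(v)$ be the polar form of $q$. For a ring $R$ and a vector $p=(x,y,z)\in R^{2n+1}$ we have
\begin{equation}
\label{eq:basic}
q(w)=1,\qquad B(p,w)=2z,\qquad\text{and}\qquad p\in\Q_{2n}(R)\iff q(p)=z.
\end{equation}
If $q(u)$ is a unit, the reflection $r_u(v)=v-q(u)^{-1}B(u,v)u$ preserves $q$. Its determinant is $1-q(u)^{-1}B(u,u)=-1$.

\subsubsection*{Special orthogonal groups}
Let $\Or_{2n+1}$ and $\Or_{2n}$ be the isometry group schemes of $q$ and of $\sum_i x_iy_i$. As usual, $\SO_{2n+1}\subset\Or_{2n+1}$ is the kernel of the determinant, and $\SO_{2n}\subset\Or_{2n}$ is the kernel of the Dickson invariant $D:\Or_{2n}\to\Z/2$. Both $\SO_{2n+1}$ and $\SO_{2n}$ are smooth and affine over $\Z$; see \cite[Appendix C]{Conrad} or Remark~\ref{rem:smooth}.

For $h\in\Or_{2n}(R)$ one has $\det h=(-1)^{D(h)}$ \cite[IV.5.1]{Knus}. If we regard $D(h)$ as an idempotent of $R$, this reads $\det h=1-2D(h)$. Hence $h\mapsto\op{diag}(h,1)$ embeds $\SO_{2n}$ in $\SO_{2n+1}$. Moreover, if $R$ is \emph{torsion-free} (as an abelian group, or equivalently flat over $\Z$), then
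\begin{equation}
\label{eq:det}
\SO_{2n}(R)=\{h\in\Or_{2n}(R):\det h=1\}.
\end{equation}

\subsubsection*{Testing on torsion-free rings}
\begin{entry}[Yoneda's lemma]
\label{yoneda}
Let $X$ and $Y$ be flat affine $\Z$-schemes. Their coordinate rings are torsion-free, so Yoneda's lemma applies in the category of torsion-free rings. It says that a morphism $X\to Y$ is the same as a family of maps $X(R)\to Y(R)$, natural in the torsion-free ring $R$. In particular, the morphism is an isomorphism if all these maps are bijective.

The schemes $\SO_{2n}$ and $\SO_{2n+1}$ are flat because they are smooth. The scheme $\Q_{2n}$ is flat because its coordinate ring is free over $\Z[x,y]$, with basis $1,z$. Products and principal open subschemes of flat affine $\Z$-schemes are again flat and affine.
\end{entry}

\subsection{Construction of the action}
\label{ss:action}

\begin{lem}
\label{lem:key}
Let $R$ be a torsion-free ring and let $g\in\SO_{2n+1}(R)$. Then
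\begin{enumerate}[noitemsep,topsep=1pt]
\item $gw\equiv w\pmod 2$;
\item $gw=w$ if and only if $g\in\SO_{2n}(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $R/2R$, the form $B$ is the standard symplectic form in the variables $(x,y)$, and its radical is spanned by $w$. Since $g$ preserves $B$, and hence the radical, its reduction modulo $2$ has the block form
$\left(\begin{smallmatrix}A&0\\ *&\lambda\end{smallmatrix}\right)$
with $A$ symplectic. A symplectic matrix has determinant $1$ over any ring, by the Pfaffian identity $\op{Pf}(A^tJA)=\det(A)\op{Pf}(J)$. So $\lambda=\det g=1$ in $R/2R$, which is (1).

If $gw=w$, then $g$ preserves $w^\perp=\{(x,y,z):2z=0\}=R^{2n}\times\{0\}$. So $g=\op{diag}(h,1)$ with $h\in\Or_{2n}(R)$ of determinant $1$, and $h\in\SO_{2n}(R)$ by \eqref{eq:det}. The converse is clear.
\end{proof}

Let $R$ be torsion-free. By \eqref{eq:basic}, every $p=(x,y,z)\in R^{2n+1}$ satisfies $q(2p-w)=1+4(q(p)-z)$. We therefore have a bijection
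\[
\sigma:\Q_{2n}(R)\isomto\{v\in R^{2n+1}: q(v)=1,\ v\equiv w \bmod 2\},\qquad\sigma(p)=2p-w,
\]
which is natural in $R$ and fixes $w$. The set on the right is stable under $\SO_{2n+1}(R)$ by Lemma~\ref{lem:key}(1). By \ref{yoneda}, there is thus a unique action $(g,p)\mapsto g\cdot p$ of the group scheme $\SO_{2n+1}$ on $\Q_{2n}$ such that $\sigma(g\cdot p)=g\,\sigma(p)$. Over torsion-free rings, its orbit map $\pi(g)=g\cdot w$ is described by
\begin{equation}
\label{eq:orbit}
\pi(g)=p\iff gw=2p-w.
\end{equation}
Over an arbitrary ring $k$, we define the action by base change.

\begin{rem}
This is the action considered in \cite[\S 2.3]{Asok}. There $p$ is viewed as the vector $\xi=(x,-y,1-z,z)$ in the split quadratic space of rank $2n+2$. The group acts linearly, fixing $\mathbf 1=(0,0,1,1)$ and acting on $\mathbf 1^\perp$ by its standard representation. Identify $R^{2n+1}$ with $\mathbf 1^\perp$ by $(x,y,z)\mapsto(x,-y,-z,z)$; the form restricts to $-q$, which has the same isometries as $q$. Then $2\xi-\mathbf 1$ corresponds to $\sigma(p)$, so $\sigma$ is equivariant, and the uniqueness above applies. We also note that the target of $\sigma$ is the functor of points of a dilatation of the sphere, in the sense of \cite[\S 3.2]{BLR}. Neither observation is used in what follows.
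\end{rem}

\subsection{Proof of Theorem~\ref{thmintro:main}}
\label{ss:proof}
Let $U_0$ and $U_1$ be the principal open subschemes of $\Q_{2n}$ on which $z$ and $1-z$, respectively, are invertible. They cover $\Q_{2n}$. Since $n\geq1$, we may take $a$ to be the vector with $x_1=y_1=1$ and all other coordinates zero. Then $q(a)=1$ and $B(a,w)=0$.

\begin{thm}
\label{thm:main}
Over any ring $k$, the formulas $s_0(p)=r_p\,r_w$ and $s_1(p)=r_{p-w}\,r_a$ define sections $s_i:U_i\to\SO_{2n+1}$ of $\pi$, and the maps
\[
\theta_i:U_i\times\SO_{2n}\longrightarrow\pi^{-1}(U_i),\qquad(p,h)\longmapsto s_i(p)h\qquad(i=0,1)
\]
are isomorphisms of $U_i$-schemes. Consequently, both assertions of Theorem~\ref{thmintro:main} hold.
\end{thm}

\begin{proof}
The claims about $s_i$ and $\theta_i$ are preserved by base change, so we prove them over $\Z$. Let $R$ be torsion-free and let $p=(x,y,z)\in\Q_{2n}(R)$. By \eqref{eq:basic},
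\[
q(p)=z,\qquad B(p,w)=2z,\qquad q(p-w)=1-z,\qquad B(p-w,w)=-2(1-z).
\]
So $s_i$ is defined on $U_i$, and as a product of two reflections it takes values in $\SO_{2n+1}$. We compute
\begin{align*}
s_0(p)w&=r_p(-w)=-w+2p &&\text{for } p\in U_0(R),\\
s_1(p)w&=r_{p-w}(w)=w+2(p-w)=2p-w &&\text{for } p\in U_1(R).
\end{align*}
For $p\in U_i(R)$ and $g\in\SO_{2n+1}(R)$, it now follows from \eqref{eq:orbit} and Lemma~\ref{lem:key}(2) that
\[
\pi(g)=p\iff gw=s_i(p)w\iff g\in s_i(p)\,\SO_{2n}(R).
\]
In other words, on $R$-points $s_i$ is a section of $\pi$ and $\theta_i$ is a bijection over $U_i(R)$. The source and target of $\theta_i$ are flat affine $\Z$-schemes, the target being a principal open subscheme of $\SO_{2n+1}$. By \ref{yoneda}, $s_i$ is a section and $\theta_i$ is an isomorphism of $U_i$-schemes.

Now let $k$ be arbitrary. The isomorphisms $\theta_i$ commute with right multiplication by $\SO_{2n}$. Hence $\pi$ is an $\SO_{2n}$-torsor that is trivial over $U_0$ and over $U_1$. Being locally the projection $U_i\times\SO_{2n}\to U_i$, it is smooth and surjective, and it identifies $\Q_{2n}$ with the quotient sheaf $\SO_{2n+1}/\SO_{2n}$ for the Zariski, \'etale or fppf topology. This identification is equivariant because $\pi(g'g)=g'\cdot\pi(g)$.
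\end{proof}

Since $s_0(w)=1$, restricting $\theta_0$ to the fiber over $w$ also shows that the scheme-theoretic stabilizer of $w$ is $\SO_{2n}$, over every base.

\begin{rem}
\label{rem:smooth}
The smoothness of $\SO_m$, for $m=2n$ or $2n+1$, is standard and does not depend on anything about $\Q_{2n}$. For completeness, here is the usual check of the infinitesimal lifting criterion. Write $q$ for the form in either rank and $t=(t_1,\ldots,t_m)$ for the coordinates. For $i\leq2n$ there is a basis vector $f_i$ with $B(t,f_i)=t_i$.

Let $I\subset R$ be an ideal with $I^2=0$, and lift a given element of $\SO_m(R/I)$ to $g\in\op{GL}_m(R)$. Then
\[
q(gt)=q(t)+\sum_{i\leq 2n}t_i\ell_i(t)+cz^2,
\]
where $c$ and the coefficients of the linear forms $\ell_i$ lie in $I$, and the last term is absent if $m=2n$. Precomposing $g$ with $t\mapsto t-\sum_i\ell_i(t)f_i$ removes the middle term. If $m=2n$, then $g$ is now an isometry, and the idempotent $D(g)$ lies in $I$ and so vanishes.

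If $m=2n+1$, we compare half-discriminants. Half the determinant of the polar form is an integral polynomial in the coefficients of an odd rank form, since the polar matrix is alternating modulo $2$. It is multiplied by $(\det g)^2$ under substitution by $g$, so $1+c=(\det g)^2$. Dividing the last column of $g$ by $\det g\in1+I$ gives the required lift in $\SO_{2n+1}(R)$.
\end{rem}

\section{Applications}
We record a direct consequence of the formulas for the sections, and then recall how Theorem~\ref{thmintro:naive} follows.

\subsection{Transitivity over local rings}

\begin{cor}
If $R$ is a local ring and $n\geq1$, then every point of $\Q_{2n}(R)$ has the form $g\cdot w$, where $g\in\SO_{2n+1}(R)$ is a product of two reflections.
\end{cor}

\begin{proof}
For $p=(x,y,z)\in\Q_{2n}(R)$, at least one of $z$ and $1-z$ is a unit. Take $g=s_0(p)$ or $g=s_1(p)$ accordingly.
\end{proof}

\subsection{Affine representability}
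We use the terminology of \cite{AHWIII}. A reductive group over a field is called isotropic if each almost simple factor of its derived group contains a copy of ${\mathbb G}_m$; split groups have this property. Theorem 2.6 of \cite{AHWIII} states that, if $H\to G$ is a closed immersion of isotropic reductive groups over a field and the $H$-torsor $G\to G/H$ is Nisnevich locally trivial, then $G/H$ is $\aone$-naive. The following deduction is the one made in \cite[\S 3.1]{Asok}.

\begin{cor}
\label{cor:naive}
If $k$ is a field and $n\geq1$, then $\Q_{2n}$ is $\aone$-naive. In particular, the map
\[
\pi_0(\Singaone\Q_{2n}(X))\longrightarrow[X,\Q_{2n}]_{\aone}
\]
is bijective for every smooth affine $k$-scheme $X$.
\end{cor}

\begin{proof}
The groups $\SO_{2n}\subset\SO_{2n+1}$ are split reductive. By Theorem~\ref{thm:main}, the quotient is $\Q_{2n}$ and the torsor is Zariski, hence Nisnevich, locally trivial. So the quoted theorem applies. The bijection holds for every $\aone$-naive space \cite[Remark 2.1.2]{AHWII}.
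\end{proof}

\begin{footnotesize}
\begin{thebibliography}{AHW20}

\bibitem[Aso21]{Asok}
A.~Asok, \emph{Affine representability of quadrics revisited}, arXiv:2104.08208.

\bibitem[AHW18]{AHWII}
A.~Asok, M.~Hoyois and M.~Wendt, \emph{Affine representability results in $\aone$-homotopy theory II: principal bundles and homogeneous spaces}, Geom. Topol. \textbf{22} (2018), 1181--1225.

\bibitem[AHW20]{AHWIII}
A.~Asok, M.~Hoyois and M.~Wendt, \emph{Affine representability results in $\aone$-homotopy theory III: finite fields and complements}, Algebr. Geom. \textbf{7} (2020); arXiv:1807.03365.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Con14]{Conrad}
B.~Conrad, \emph{Reductive group schemes}, in: Autour des sch\'emas en groupes I, Panor. Synth\`eses 42/43, Soc. Math. France, 2014, 93--444.

\bibitem[Knu91]{Knus}
M.-A.~Knus, \emph{Quadratic and Hermitian forms over rings}, Grundlehren Math. Wiss. 294, Springer, 1991.

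\bibitem[Ste51]{Steenrod}
N.~Steenrod, \emph{The topology of fibre bundles}, Princeton University Press, 1951.

\bibitem[Wen18]{Wendt}
M.~Wendt, \emph{On motivic obstructions to Witt cancellation for quadratic forms over schemes}, arXiv:1810.04228.

\end{thebibliography}
\end{footnotesize}

\end{document}
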